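\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
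\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tV}{\mathtt V}
\newcommand{\sH}{\mathsf H}
\newcommand{\dd}{\mathtt d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Stand}{Stand}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Inclusions of standard subspaces in Lie groups\\ and a modular characterization of conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tV_1\subset\tV_2$ be standard subspaces whose modular groups lie in a unitary representation of a finite-dimensional Lie group. We show that this inclusion is a composition of two half-sided modular inclusions, and we classify the Lie algebras generated by the two modular groups. Thus a single inclusion forces a 3-grading, a spectral condition and a geometric action of the modular conjugations. This determines the endomorphism semigroup of a standard subspace for an arbitrary modular generator.

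We then consider local Poincar\'e covariant nets of positive energy on Minkowski space of dimension at least two. We prove that, if the modular groups of the double cones lie in a finite-dimensional Lie group, then the net is conformally covariant and these groups are the conformal flows. In particular, no such Lie group exists for a massive theory.
\end{abstract}

\section{Introduction}

A model of Algebraic Quantum Field Theory consists of von Neumann algebras $\cM(\cO)$ on a Hilbert space $\cH$, indexed by regions $\cO$ of a space-time, and a vacuum vector $\Omega$. If $\Omega$ is cyclic and separating for $\cM(\cO)$, then the vectors $A\Omega$ with $A=A^*\in\cM(\cO)$ are dense in a \emph{standard subspace} $\tV$. This means that $\tV$ is a closed real subspace, $\tV\cap i\tV=\{0\}$, and $\tV+i\tV$ is dense. The conjugation of $\tV+i\tV$ with respect to $\tV$ has a polar decomposition $J_\tV\Delta_\tV^{1/2}$, and $(\Delta_\tV^{it})_{t\in\R}$ is the \emph{modular group} of $\tV$ (cf.\ \cite{Lo08}). Inclusions of regions lead to inclusions of standard subspaces.

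In several basic situations, the modular groups of nested regions generate a finite-dimensional Lie group. For a half-sided modular inclusion, they generate a representation of the $ax+b$-group (\cite{Bo92,Wi93,AZ05}). For the double cones of a conformal theory, they generate a representation of the conformal group (\cite{HL82,BGL93}). Conversely, the construction of Brunetti, Guido and Longo \cite{BGL02} produces standard subspaces from group representations. One takes a unitary representation $(U,\cH)$ of a Lie group $G$, an element $h\in\g$ and a conjugation $J$ implementing an involution of $G$ that fixes $h$, and puts $\Delta_\tV^{-it/2\pi}=U(\exp th)$ and $J_\tV=J$.

The inclusions among the translates of such a subspace are described by the semigroup
\[S_\tV:=\{g\in G:U(g)\tV\subset\tV\}.\]
Neeb posed the problem of determining $S_\tV$ and computed its Lie wedge in \cite{Ne21}. In \cite{Ne22} he solved the problem under the assumption that $\ad h$ defines a 3-grading of $\g$ and that $J$ implements $e^{\pi i\ad h}$. Together with a positive energy condition, this assumption underlies the nets of Neeb and \'Olafsson \cite{NO21} and their extension to non-reductive admissible groups by Oeh \cite{Oeh22}. Morinelli and Neeb \cite{MN24} derived the 3-grading from the hypothesis that $\bigcap_{g\in N}U(g)\tV$ is cyclic for a whole identity neighborhood $N$.

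In this paper, we show that all of this structure is forced by one inclusion. Let $\tV_1\subset\tV$ be standard subspaces whose modular groups are generated by elements $h_1,h\in\g$. We assume nothing about $G$, about these elements or about the modular conjugations, and we do not assume that $\tV_1$ is a translate of $\tV$. We prove that
\begin{equation}\label{eq:intro}
\tV_1=U(\exp(x_+)\exp(x_-))\tV\quad\text{with}\quad[h,x_\pm]=\pm x_\pm,\quad \mp i\partial U(x_\pm)\geq0
\end{equation}
(Theorem \ref{thm:main}). This solves Neeb's problem in general (Corollary \ref{cor:order}). The Lie algebra generated by $h_1$ and $h$ is isomorphic to $\fsl(2,\R)^n\oplus\fb$, where $\fb$ is $\{0\}$, $\R$, the $ax+b$-algebra or the Poincar\'e algebra of the plane (Theorem \ref{thm:class}). These results are a converse to the Borchers--Wiesbrock theorem. They apply in particular to the modular data of von Neumann algebras $\cN\subset\cM$ with a common cyclic and separating vector.

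Our second main result concerns nets on Minkowski space. Schroer and Wiesbrock \cite{SW00,SW99} and Fassarella and Schroer \cite{FS01} argued that the modular groups of double cones in a massive theory should generate an infinite-dimensional group of ``hidden symmetries''. It is known that a modular group which acts by point transformations of space-time must, under suitable hypotheses, act conformally (\cite{Ke93,So24}). This does not exclude finite-dimensional groups acting non-locally. We prove the following (Theorem \ref{thm:conf}).
\begin{quote}\itshape
If the modular groups of the double cones of a local, Poincar\'e covariant net of positive energy lie in a finite-dimensional Lie group, then the net is conformally covariant and these groups are the conformal flows.
\end{quote}
We assume neither a geometric action, nor duality, nor the Bisognano--Wichmann property. The theorem holds for nets of standard subspaces and for nets of von Neumann algebras. It is a converse to the theorems of Hislop--Longo \cite{HL82} and Brunetti--Guido--Longo \cite{BGL93}, and it confirms the expected infinite dimensionality for every massive theory.

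\subsection*{Contents of the paper}

Section \ref{sec:prelim} collects facts on invariant cones and analytic continuation.

In Section \ref{sec:incl}, we study Borchers' characteristic function of an inclusion (cf.\ \cite{Bo00,AZ05}). The idea of comparing analytic continuations with the polar decomposition in the complexified group is taken from \cite{Ne21}, and the positivity of $h-h_1$ is a version of the Monotonicity Theorem of \cite{Ne22}. The central new step is Proposition \ref{prop:hopf}, an analog of Hopf's boundary lemma. It says that $h-h_1$ is an \emph{interior} point of the positive cone in the ideal that it generates. A Phragm\'en--Lindel\"of argument, similar in spirit to the bound on chaos \cite{MSS16}, then restricts the eigenvalues of $\ad h$.

In Section \ref{sec:order}, we obtain \eqref{eq:intro} by splitting off elementary factors, much as in Potapov's theory of matrix-valued inner functions \cite{Po55}. Section \ref{sec:mink} treats nets on Minkowski space, and Section \ref{sec:persp} discusses the limits of the results.

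\subsection*{Notation and conventions}

\begin{itemize}
\item Lie groups are finite-dimensional. Unitary representations are strongly continuous, and scalar products are linear in the second argument.
\item $(U,\cH)$ denotes a unitary representation of $G$ with discrete kernel. This is no restriction, since we can factor out the identity component of the kernel. For $b\in\g$ we put $\hat b:=-i\partial U(b)$, so that $U(\exp tb)=e^{it\hat b}$. The derived representation on the smooth vectors $\cH^\infty$ is $\dd U$.
\item The \emph{positive cone} $C_U:=\{b\in\g:\hat b\geq0\}$ is closed, convex, pointed and $\Ad(G)$-invariant. We write $a\le b$ if $b-a\in C_U$. Order intervals are compact.
\item For an $\ad h$-invariant subspace $E$, the $\nu$-eigenspace of $\ad h$ in $E$ is $E_\nu(h)$. Sums of eigenspaces are denoted $E_{\le0}(h)$, $E_{>0}(h)$, and so on. We call $h\in\fl$ an \emph{Euler element} of the Lie algebra $\fl$ if $\fl=\fl_{-1}(h)\oplus\fl_0(h)\oplus\fl_1(h)$.
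\item $\cS:=\{z\in\C:0\le\Im z\le\pi\}$. A function on a closed strip or rectangle is called \emph{regular} if it is weakly continuous and weakly holomorphic in the interior.
\end{itemize}

\section{Standard subspaces of Lie type}\label{sec:prelim}

\subsection{Invariant cones}

A Lie algebra $\fl$ is \emph{admissible} if it contains a pointed generating closed convex cone invariant under $e^{\ad\fl}$. Every subalgebra $\fl\subset\g$ generated by elements of $\pm C_U$ is admissible, because $C_U\cap\fl$ spans an ideal of $\fl$.

\begin{lem}\label{lem:extreme}
Let $A$ be a diagonalizable endomorphism of a finite-dimensional real vector space and $C$ a closed convex cone invariant under $e^{\R A}$. Let $\nu$ be the largest or the smallest eigenvalue of $A$. Then the spectral projection onto $\ker(A-\nu)$ maps $C$ into $C$. If $C$ is generating, then $C\cap\ker(A-\nu)$ spans $\ker(A-\nu)$.
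\end{lem}
\begin{proof}
The projection is the limit of $e^{t(A-\nu)}$ for $t\to\infty$ or $t\to-\infty$.
\end{proof}

\begin{lem}\label{lem:adm}
Let $\fl$ be admissible with cone $C$.
\begin{enumerate}
\item If $c\in C$ and $(\ad b)^2c=0$, then $[b,c]=0$. In particular, $(\ad b)^2=0$ implies that $b$ is central.
\item Every nilpotent direct summand of $\fl$ is abelian.
\item Let $h$ be an Euler element with $\fl_0(h)=[\fl_1(h),\fl_{-1}(h)]$. Then $\fl$ is semisimple and
\begin{equation}\label{eq:face}
C\cap(\fl_0(h)+\fl_{\pm1}(h))\subset\fl_{\pm1}(h).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(a) The pointed cone $C$ contains $e^{t\ad b}c=c+t[b,c]$ for all $t\in\R$.

(b) By (a), the second center of such a summand equals its center.

(c) The algebra $\fl$ is perfect and generated by $\fl_{\pm1}(h)$. Suppose that its radical is not central, and let $\mathfrak i$ be the last non-central term of the derived series of the radical. Then $[\mathfrak i,\mathfrak i]$ is central, hence contained in $\fl_0(h)$. For $v\in\mathfrak i_{\pm1}(h)$, the range of $(\ad v)^2$ lies in $[\mathfrak i,\mathfrak i]\cap\fl_{\pm1}(h)=\{0\}$. By (a), $v$ is central, so $v=0$. Thus $[\mathfrak i,\fl_{\pm1}(h)]\subset\mathfrak i_{\pm1}(h)=\{0\}$, and $\mathfrak i$ is central, a contradiction. So $\fl$ is reductive and perfect, hence semisimple.

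Let $c=c_0+c_{\pm1}\in C$ with $c_j\in\fl_j(h)$. Then $c_0=\lim_{t\to\infty}e^{\mp t\ad h}c\in C$. By (a), $c_0$ commutes with $\fl_1(h)$ and $\fl_{-1}(h)$, so $c_0=0$.
\end{proof}

\subsection{Analytic continuation}

\begin{lem}\label{lem:cont}
Let $A$ be selfadjoint and $F$ a regular $\cH$-valued function on a rectangle $[-\delta,\delta]+i[0,\beta]$ with $F(t)=e^{itA}\xi$ for real $t$. Then $\xi\in\dom e^{-\beta A}$ and $e^{-\beta A}\xi=F(i\beta)$.
\end{lem}
\begin{proof}
If $\eta$ has bounded spectral support for $A$, then $\la\eta,F(z)\ra=\la e^{-i\bar zA}\eta,\xi\ra$ by the identity theorem. Such vectors form a core for $e^{-\beta A}$.
\end{proof}

In particular, $\xi$ belongs to a standard subspace $\tV$ if and only if $t\mapsto\Delta_\tV^{-it/2\pi}\xi$ has a regular extension to $\cS$ with value $J_\tV\xi$ at $\pi i$. The extension is then norm continuous. We refer to this as the \emph{KMS condition}.

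\begin{lem}\label{lem:PL}
Let $F:\cS\to\C$ be regular with $|F(z)|\le c\exp(ce^{|\Re z|})$ for some $c>0$. Suppose that $|F|\le1$ on $\partial\cS$ and that $F$ is bounded on a line $\R+is$ with $0<s<\pi$. Then $|F|\le1$ on $\cS$.
\end{lem}
\begin{proof}
The line cuts $\cS$ into two strips of width less than $\pi$. The Phragm\'en--Lindel\"of theorem shows that $F$ is bounded on both. Now apply the three lines theorem.
\end{proof}

Let $*$ be the Baker--Campbell--Hausdorff product near $0$ in $\g_\C$. There is a ball $B$ around $0$ in $\g_\C$ and a dense subspace $\mathcal D\subset\cH$ such that, for $\xi\in\mathcal D$, the map $b\mapsto U(\exp b)\xi$ extends to a holomorphic map $U^\xi:B\to\cH$. Indeed, by Nelson's theorem \cite{Nel59}, the dense range of the heat operator of $U$ consists of analytic vectors, and Baire's theorem gives a uniform radius of convergence on this range.

For small $b\in\g$ and $c\in\g_\C$, the identity theorem gives $U(\exp b)U^\xi(c)=U^\xi(b*c)$. By Lemma \ref{lem:cont}, it follows that
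\begin{equation}\label{eq:local}
U^\xi(c)\in\dom e^{-\hat b}\quad\text{and}\quad e^{-\hat b}U^\xi(c)=U^\xi((ib)*c)
\end{equation}
for all $b,c$ in $0$-neighborhoods that do not depend on $\xi\in\mathcal D$.

\subsection{The cones of a standard subspace}

\begin{lem}\label{lem:graph}
Let $u$ be a unitary or antiunitary operator. The pairs $(b,b')\in\g\oplus\g$ with $uU(\exp tb)u^{-1}=U(\exp tb')$ for all $t\in\R$ form the graph of an isomorphism between two subalgebras of $\g$.
\end{lem}
\begin{proof}
They form the Lie algebra of the closed subgroup $\{(g,g'):uU(g)u^{-1}=U(g')\}$ of $G\times G$, and $\ker U$ is discrete.
\end{proof}

We say that $u$ \emph{implements} this isomorphism and its restrictions.

\begin{definition}
A standard subspace $\tV\subset\cH$ is \emph{of Lie type} if $\Delta_\tV^{-it/2\pi}=U(\exp th_\tV)$ for some $h_\tV\in\g$ and all $t\in\R$. We call the unique element $h_\tV$ its \emph{generator} and write $\Stand_U$ for the set of these subspaces. For $\tV\in\Stand_U$, we define closed convex cones
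\[C_\pm(\tV):=\{x\in(\pm C_U)\cap\g_{\pm1}(h_\tV):(\forall t\in\R)\ J_\tV U(\exp tx)J_\tV=U(\exp(-tx))\}.\]
Let $\fm_\tV$ be the subalgebra they generate and $M_\tV\subset G$ the corresponding integral subgroup.
\end{definition}

The subspace $U(g)\tV$ has the generator $\Ad(g)h_\tV$ and the cones $\Ad(g)C_\pm(\tV)$. The symplectic complement $\tV'$ has the generator $-h_\tV$. The next proposition is essentially contained in \cite{Ne21}. We include a proof because $J_\tV$ need not normalize $U(G)$ here.

\begin{prop}\label{prop:cones}
Let $\tV\in\Stand_U$, $h:=h_\tV$, and let $\fa_\pm$ be the span of $C_\pm(\tV)$.
\begin{enumerate}
\item $U(\exp x)\tV\subset\tV$ for $x\in C_\pm(\tV)$.
\item $\fm_\tV=\fa_-\oplus[\fa_+,\fa_-]\oplus\fa_+$ is an admissible ideal of $\fm_\tV+\R h$. In the latter algebra, $h$ is an Euler element and $J_\tV$ implements $e^{\pi i\ad h}$.
\end{enumerate}
\end{prop}
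\begin{proof}
(a) For $\xi\in\tV$, the function $z\mapsto\exp(ie^{\pm z}\hat x)e^{iz\hat h}\xi$ is regular on $\cS$ and extends $t\mapsto e^{it\hat h}e^{i\hat x}\xi$. Its value at $\pi i$ is $e^{-i\hat x}J_\tV\xi=J_\tV e^{i\hat x}\xi$.

(b) The algebra generated by $C_+(\tV)$ is nilpotent and admissible, hence abelian by Lemma \ref{lem:adm}(b). The same holds for $C_-(\tV)$. By Lemma \ref{lem:graph}, the one-parameter groups generated by $[\fa_+,\fa_-]$ commute with $J_\tV$. They also commute with the modular group, so they preserve $\tV$ and therefore $\fa_\pm$. This gives the decomposition of $\fm_\tV$, and the remaining assertions follow with Lemma \ref{lem:graph}.
\end{proof}

The inclusions in (a) are half-sided modular, since the modular group of $\tV$ moves $U(\exp x)\tV$ to $U(\exp(e^{\pm t}x))\tV$.

\section{The Lie algebra of an inclusion}\label{sec:incl}

Throughout this section, we fix $\tV_1\subset\tV_2$ in $\Stand_U$ with generators $h_1,h_2$ and modular objects $(\Delta_j,J_j)$. We put
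\[x:=h_2-h_1\quad\text{and}\quad x_k:=(\ad h_2)^kx\quad(k\geq0).\]
Let $\fl$ be the subalgebra generated by $h_1$ and $h_2$, and let $\ff$ be the subalgebra generated by the $x_k$. Then $\ff$ is an ideal of $\fl=\ff+\R h_2$. We write $C:=C_U\cap\ff$.

\subsection{The characteristic function}

The following lemma is well known (cf.\ \cite{Bo00,AZ05}).

\begin{lem}\label{lem:T}
The function $T(t):=U(\exp(th_2)\exp(-th_1))$ has a regular extension to $\cS$ with
\[\|T(z)\|\le1,\qquad T(\pi i)=J_2J_1,\qquad T(z+t)=e^{it\hat h_2}T(z)e^{-it\hat h_1}\quad(t\in\R).\]
\end{lem}
\begin{proof}
The inclusion means that $J_1\Delta_1^{1/2}\subset J_2\Delta_2^{1/2}$, where $\Delta_j^{1/2}=e^{-\pi\hat h_j}$. Let $\xi_j$ have bounded spectral support for $\hat h_j$. The entire function $\la e^{-i\bar z\hat h_2}\xi_2,e^{-iz\hat h_1}\xi_1\ra$ is bounded on $\cS$. It equals $\la\xi_2,T(t)\xi_1\ra$ at $z=t$ and $\la\xi_2,e^{it\hat h_2}J_2J_1e^{-it\hat h_1}\xi_1\ra$ at $z=t+\pi i$. So it is bounded by $\|\xi_1\|\|\xi_2\|$ on $\cS$, and the claim follows by density.
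\end{proof}

\begin{prop}\label{prop:integral}
The operators $\ad h_j$ are diagonalizable on $\fl$ with integer eigenvalues, and $J_j$ implements $\tau_j:=e^{\pi i\ad h_j}$ on $\fl$.
\end{prop}
\begin{proof}
Let $A(z):=e^{z\ad h_2}e^{-z\ad h_1}\in\Aut(\g_\C)$. For $\xi,\eta\in\cH^\infty$ and $b\in\g_\C$, we have
\[\la\eta,T(z)\dd U(b)\xi\ra=-\la\dd U(\overline{A(z)b})\eta,T(z)\xi\ra\]
for real $z$. Both sides are regular, so this holds on $\cS$. Put $A:=A(\pi i)$ and $\Gamma:=J_2J_1$. For $c\in\g$, we take $z=\pi i$ and $b=A^{-1}c$. Since $\dd U(c)$ is essentially skew-adjoint, we obtain
\[\dd U(A^{-1}c)\subset\Gamma^{-1}\partial U(c)\Gamma.\]
The right hand side is skew-adjoint and $\dd U$ is injective on $\g$, so $A^{-1}c$ is real. Taking closures, we see that $\Gamma$ implements $A$.

The relation $A=\overline A$ is equivalent to $e^{2\pi i\ad h_1}=e^{2\pi i\ad h_2}$. This automorphism fixes both $h_1$ and $h_2$, so it is the identity on $\fl_\C$. This proves the first assertion and shows that $A=\tau_2\tau_1$ on $\fl$.

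As $J_1$ commutes with $U(\exp th_1)$, we have
\[J_2U(\exp th_1)J_2=\Gamma U(\exp th_1)\Gamma^{-1}=U(\exp t\tau_2h_1).\]
The same relation is trivial for $h_2$. By Lemma \ref{lem:graph}, $J_2$ implements $\tau_2$ on $\fl$, and $J_1=J_2\Gamma$ implements $\tau_1$.
\end{proof}

\subsection{A boundary point lemma}

For small $z\in\C$, the element $\gamma(z):=(zh_2)*(-zh_1)$ lies in $\ff_\C$. The map $(y,a)\mapsto(iy)*a$ from $\ff\times\ff$ to $\ff_\C$ is a real analytic local diffeomorphism at $0$. We may therefore write
\[\gamma(z)=(iy(z))*a(z)\quad\text{with}\quad y(z),a(z)\in\ff.\]
For $\xi\in\mathcal D$ and small $z$ with $\Im z\geq0$, the identity theorem and \eqref{eq:local} give
\begin{equation}\label{eq:polar}
T(z)\xi=U^\xi(\gamma(z))=e^{-\widehat{y(z)}}U(\exp a(z))\xi.
\end{equation}
The closed operator $e^{-\widehat{y(z)}}$ is thus contractive on a dense subspace, and hence
\begin{equation}\label{eq:ypos}
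y(z)\in C\quad\text{for small $z$ with }\Im z\geq0.
\end{equation}

We need the shape of the Taylor series of $y$. Give $x_k$ the weight $k+1$. The coefficient of $z^n$ in $\gamma(z)=(zh_2)*(-zh_2+zx)$ is a Lie polynomial of degree $n$ in $h_2$ and $x$ which vanishes for $x=0$. It is therefore a Lie polynomial of weight $n$ in the $x_k$. The part of $\gamma(z)$ linear in $x$ is $\int_0^ze^{\zeta\ad h_2}x\,d\zeta$. Since $2iy(z)=\gamma(z)*(-\gamma(\bar z))$, we obtain
\begin{equation}\label{eq:taylor}
y(z)=\sum_{n\geq1}\Big(\frac{\Im(z^n)}{n!}\,x_{n-1}+R_n(z,\bar z)\Big).
\end{equation}
Here $R_n$ is a homogeneous polynomial of degree $n$ whose coefficients are combinations of Lie monomials in the $x_k$ of weight $n$ and length at least two. In particular, $y(is)=sx+O(s^2)$, so that $x\in C$.

\begin{prop}\label{prop:hopf}
The element $x$ is an interior point of $C$ in $\ff$.
\end{prop}
\begin{proof}
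Let $\lambda\in\ff^*$ be non-negative on $C$ with $\lambda(x)=0$. By the separation theorem, it suffices to show that $\lambda=0$. Put $x(t):=e^{t\ad h_2}x\in C$ and $f(t):=\lambda(x(t))\geq0$.

We first claim that
\begin{equation}\label{eq:half}
f(t)=O(t^{2k})\quad\Longrightarrow\quad\lambda([x_j,\ff])=\{0\}\ \text{ for }j<k.
\end{equation}
Indeed, for $b\in\ff$ there is a constant $c$ with
\[0\le\lambda(e^{\eps\ad b}x(t))\le f(t)+\eps\lambda([b,x(t)])+c\eps^2\quad\text{for }|\eps|,|t|\le1.\]
Taking $\eps=\pm|t|^k$ gives $\lambda([b,x(t)])=O(|t|^k)$, which is \eqref{eq:half}.

Suppose that $f\not\equiv0$. Then $f$ vanishes at $0$ to an even order $2k\geq2$, so $\lambda(x_j)=0$ for $j<2k$ and $\lambda(x_{2k})>0$. Consider a Lie monomial of length $r\geq2$ and weight at most $2k+1$. At most one of its letters $x_j$ has $j\geq k$, because two such letters have total weight at least $2k+2$. By the Jacobi identity, the monomial is a combination of brackets $[x_{j_1},[x_{j_2},\dots,x_{j_r}]]$ in which this letter, if present, comes last. Then $j_1<k$, and $\lambda$ annihilates the monomial by \eqref{eq:half}. Now \eqref{eq:taylor} gives
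\[\lambda(y(z))=\frac{\lambda(x_{2k})}{(2k+1)!}\Im(z^{2k+1})+O(|z|^{2k+2}).\]
Since $2k+1\geq3$, this is negative for some arbitrarily small $z$ in the upper half plane, contradicting \eqref{eq:ypos}.

Hence $f\equiv0$. Then $\lambda$ vanishes on all $x_j$ and, by \eqref{eq:half}, on all $[x_j,\ff]$. These span $\ff$.
\end{proof}

\begin{cor}\label{cor:dom}
There is an $s\in(0,\pi)$ such that, for all $p$ in a $0$-neighborhood of $\ff$, the operator $e^{\hat p}T(is)$ is an everywhere defined contraction.
\end{cor}
\begin{proof}
By Proposition \ref{prop:hopf}, $y(is)=sx+O(s^2)$ is an interior point of $C$ for small $s>0$. Fix such an $s$, small enough for \eqref{eq:local} and \eqref{eq:polar} to apply near $\gamma(is)$. For small $p\in\ff$, we have $(-ip)*\gamma(is)=(iy')*a'$ with $y'\in C$ and $a'\in\ff$. For $\xi\in\mathcal D$, it follows that
\[e^{\hat p}T(is)\xi=U^\xi((iy')*a')=e^{-\widehat{y'}}U(\exp a')\xi,\]
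which has norm at most $\|\xi\|$. The claim follows because $e^{\hat p}$ is closed.
\end{proof}

\subsection{The 3-grading}

\begin{prop}\label{prop:key}
We have $h_1\le h_2$, and the following assertions hold.
\begin{enumerate}
\item $h_2$ is an Euler element of $\fl$, and $(\pm C_U)\cap\fl_{\pm1}(h_2)\subset C_\pm(\tV_2)$.
\item Let $\eps\in\{\pm1\}$ with $\fl_\eps(h_2)\neq\{0\}$. Then there is a non-zero $p\in C_U\cap\fl_\eps(h_2)$ with $\tV_1\subset U(\exp\eps p)\tV_2$.
\item If $\fl_1(h_2)=\fl_{-1}(h_2)=\{0\}$, then $\tV_1=\tV_2$.
\end{enumerate}
\end{prop}
\begin{proof}
We have seen that $x\in C$. Let $\nu\neq0$ be the largest or the smallest eigenvalue of $\ad h_2$ on $\fl$, and let $\eps$ be its sign. Then $\fl_\nu(h_2)\subset\ff$. The cone $C$ spans $\ff$, so Lemma \ref{lem:extreme} provides a non-zero $p\in C\cap\ff_\nu(h_2)$. We scale $p$ so that Corollary \ref{cor:dom} applies. The covariance relation of Lemma \ref{lem:T} then gives
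\begin{equation}\label{eq:decay}
\|\exp(e^{\nu t}\hat p)\,T(t+is)\|\le1\quad\text{for all }t\in\R.
\end{equation}
We also note that $\Re(-i\eps e^{\eps z})=e^{\eps\Re z}\sin(\Im z)$.

(a) Suppose that $|\nu|>1$. Choose $\delta>0$ and a unit vector $\eta$ with spectral support in $[\delta,\infty)$ for $\hat p$. By \eqref{eq:decay}, we have $|\la\eta,T(t+is)\eta\ra|\le\exp(-\delta e^{\nu t})$. For every $c>0$, Lemma \ref{lem:PL} therefore applies to $\exp(-ic\eps e^{\eps z})\la\eta,T(z)\eta\ra$ and yields
\[|\la\eta,T(z)\eta\ra|\le\exp(-ce^{\eps\Re z}\sin(\Im z)).\]
For $c\to\infty$, we find that $\la\eta,T(z)\eta\ra$ vanishes identically, contradicting $T(0)=\mathbf 1$. Hence $|\nu|\le1$, and (a) follows from Proposition \ref{prop:integral}.

(b) Now $\nu=\eps$. Let $\xi,\eta$ be unit vectors, where $\eta$ has bounded spectral support for $\hat p$. By \eqref{eq:decay} and $\hat p\geq0$, Lemma \ref{lem:PL} applies to
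\[z\mapsto\la\exp(-i\eps e^{\eps z}\hat p)^*\eta,T(z)\xi\ra.\]
So $R(t):=\exp(-i\eps e^{\eps t}\hat p)T(t)$ extends to a regular contraction-valued function on $\cS$ with $R(\pi i)=e^{i\eps\hat p}J_2J_1$. For $\xi\in\tV_1$, the function $R(z)e^{iz\hat h_1}\xi$ is a regular extension of $t\mapsto e^{it\hat h_2}e^{-i\eps\hat p}\xi$. By (a), its value at $\pi i$ is
\[e^{i\eps\hat p}J_2\xi=J_2e^{-i\eps\hat p}\xi.\]
The KMS condition shows that $e^{-i\eps\hat p}\xi\in\tV_2$.

(c) In this case $[h_1,h_2]=0$, so $T(t)=e^{it\hat x}$ with $\hat x\geq0$. The operator $J_2J_1=T(\pi i)=e^{-\pi\hat x}$ is both unitary and positive. Hence $x=0$ and $J_1=J_2$.
\end{proof}

\section{The order on standard subspaces of Lie type}\label{sec:order}

\subsection{Decomposition of inclusions}

\begin{thm}\label{thm:main}
Let $\tV_1,\tV\in\Stand_U$. Then $\tV_1\subset\tV$ if and only if
\[\tV_1=U(\exp(x_+)\exp(x_-))\tV\quad\text{for some }x_\pm\in C_\pm(\tV).\]
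The elements $x_\pm$ are unique and lie in the Lie algebra $\fl$ generated by $h_{\tV_1}$ and $h_\tV$. Both generators are Euler elements of $\fl$, and the modular conjugations implement the corresponding involutions of $\fl$.
\end{thm}
\begin{proof}
The condition is sufficient by Proposition \ref{prop:cones}(a). Suppose that $\tV_1\subset\tV$ and write $h_1,h$ for the generators. By Proposition \ref{prop:key}, $h$ is an Euler element of $\fl$, so $\fl_{\pm1}(h)$ are abelian. The set
\[E:=\{p\in C_U\cap\fl_1(h):\tV_1\subset U(\exp p)\tV\}\]
is closed and contains $0$. The generator of $U(\exp p)\tV$ is $h-p$, so every $p\in E$ satisfies $0\le p\le h-h_1$. Hence $E$ is compact and has a maximal element $x_+$.

Put $\tV_3:=U(\exp x_+)\tV$ and $h_3:=h-x_+$, and let $\fl'\subset\fl$ be generated by $h_1$ and $h_3$. We have $\fl_1(h_3)=\fl_1(h)$. If $\fl'_1(h_3)$ were non-zero, then Proposition \ref{prop:key}(b), applied to $\tV_1\subset\tV_3$, would give a non-zero $p\in C_U$ with $x_++p\in E$. Thus $\fl'_1(h_3)=\{0\}$.

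In the same way, there is a maximal $q\in C_U\cap\fl'_{-1}(h_3)$ with
\[\tV_1\subset\tV_4:=U(\exp(-q))\tV_3.\]
The generator $h_4=h_3-q$ of $\tV_4$ is conjugate to $h_3$ in $\fl'$, and $\fl'_{-1}(h_4)=\fl'_{-1}(h_3)$. Consider $\ad h_4$ on the subalgebra of $\fl'$ generated by $h_1$ and $h_4$. It does not have the eigenvalue $1$. By maximality of $q$ and Proposition \ref{prop:key}(b), it does not have the eigenvalue $-1$ either. So $\tV_1=\tV_4$ by Proposition \ref{prop:key}(c).

This is the asserted formula with $x_-:=-e^{-\ad x_+}q$, and $x_\pm\in C_\pm(\tV)$ by Proposition \ref{prop:key}(a). It shows that $h_1$ is conjugate to $h$ in $\fl$, hence an Euler element. The statement on the conjugations is Proposition \ref{prop:integral}.

For uniqueness, we compute in the 3-graded algebra $\fm_\tV+\R h$. The component of degree $-1$ of $h_1=e^{\ad x_+}(h+x_-)$ is $x_-$. If $v$ is the difference of two choices for $x_+$, then $e^{\ad v}$ fixes $h+x_-$. Comparing degree $0$ gives $[v,x_-]=0$, and then degree $1$ gives $v=0$.
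\end{proof}

Thus $\tV_1\subset U(\exp x_+)\tV\subset\tV$ is a chain of two half-sided modular inclusions of opposite signs, either of which may be trivial.

\begin{cor}\label{cor:order}
Let $\tV\in\Stand_U$ and $G_\tV:=\{g\in G:U(g)\tV=\tV\}$.
\begin{enumerate}
\item $S_\tV=\exp(C_+(\tV))\,G_\tV\exp(C_-(\tV))$.
\item The equivalence class of $\tV$ for the equivalence relation on $\Stand_U$ generated by inclusion is the orbit $U(M_\tV)\tV$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Apply Theorem \ref{thm:main} to $U(g)\tV$, and note that $\Ad(G_\tV)$ preserves $C_-(\tV)$.

(b) All subspaces in the orbit $U(M_\tV)\tV$ have the same group $M_\tV$, so these orbits partition $\Stand_U$. Comparable subspaces lie in one orbit by Theorem \ref{thm:main}. Conversely, $M_\tV$ is generated as a group by $\exp C_\pm(\tV)$, so any two points of an orbit are joined by a finite chain of comparable subspaces.
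\end{proof}

By Proposition \ref{prop:cones}(b), every family of standard subspaces of Lie type that is connected by inclusions therefore comes from a positive energy representation of an admissible Lie algebra extended by an Euler element. This is the type of representation from which the constructions in \cite{NO21,Oeh22} start.

\subsection{The classification}

\begin{thm}\label{thm:class}
Let $\tV_1\subset\tV$ in $\Stand_U$. The Lie algebra $\fl$ generated by $h_{\tV_1}$ and $h_\tV$ is isomorphic to $\fsl(2,\R)^n\oplus\fb$. Here $n\geq0$, and $\fb$ is $\{0\}$, $\R$, the $ax+b$-algebra or $\R^{1,1}\rtimes\so(1,1)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:main}, $\fl=\fn+\R h$, where $h=h_\tV$ and $\fn$ is the admissible ideal generated as a Lie algebra by $x_\pm$. The 3-grading gives $(\ad x_\pm)^3x_\mp=0$, which are the Serre relations of type $A_1^{(1)}$. Let $X,H,Y$ be the standard basis of $\fsl(2,\R)$. By \cite[Thm.\ 9.11]{Ka90}, the algebra presented by these relations is
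\[\fn_+=\R[t]X\oplus t\R[t]H\oplus t\R[t]Y,\]
with generators $X$ and $tY$. So we obtain a surjection $\fn_+\to\fn$.

The polynomials $\varphi$ for which $\varphi X$ lies in the kernel form a non-zero ideal of $\R[t]$, as we see by bracketing with $tH$. Let $t^m\psi$ generate it, where $\psi(0)\neq0$. Bracketing with $tY$ shows that the kernel contains $t^{m+2}\psi\,\fsl(2,\R[t])$. By the Chinese remainder theorem, $\fn$ is a quotient of the direct sum of a nilpotent algebra and $\fsl(2,\R[t]/(\psi))$. The ideals of the second summand come from ideals of $\R[t]/(\psi)$, and its quotients have trivial center. Hence
\[\fn\cong\fz\oplus\fsl(2,A),\]
where $\fz$ is nilpotent and $A$ is a finite-dimensional commutative unital algebra, possibly zero.

By Lemma \ref{lem:adm}(b), $\fz$ is abelian, so it is spanned by the components $z_\pm$ of $x_\pm$. If $a\in A$ satisfies $a^2=0$, then $(\ad aX)^2=0$, and $a=0$ by Lemma \ref{lem:adm}(a). Thus $A$ is a product of fields. Suppose that one of them is $\C$, and consider $X$ in this factor. Then
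\[(\ad X)^2=\lim_{s\to\infty}2s^{-2}e^{s\ad X}\quad\text{and}\quad(\ad iX)^2=-(\ad X)^2\]
both preserve a pointed generating cone, which is absurd. So $A\cong\R^n$.

The semisimple ideal $\fsl(2,\R)^n$ is a direct summand of $\fl$. Its centralizer is $\fb=\fz+\R h'$, where $h'$ is the component of $h$, and $[h',z_\pm]=\pm z_\pm$. This gives the four possibilities.
\end{proof}

\section{Nets on Minkowski space}\label{sec:mink}

Let $d\geq2$. We write points of Minkowski space $\R^{1,d-1}$ as $a=a_0e_0+\vec a$. The letter $\cO$ denotes an open double cone and $\cO'$ its open causal complement. We put
\[\cO(r):=\{a:|a_0|+|\vec a|<r\}.\]
Let $\cP$ be the universal covering of the connected Poincar\'e group and $\fp$ its Lie algebra. We consider a family of standard subspaces $\sH(\cO)\subset\cH$ with the following properties.
\begin{enumerate}[label=(N\arabic*)]
\item \emph{Isotony:} $\cO_1\subset\cO_2$ implies $\sH(\cO_1)\subset\sH(\cO_2)$.
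\item \emph{Covariance and positive energy:} There is a unitary representation $U_0$ of $\cP$ with $U_0(g)\sH(\cO)=\sH(g\cO)$ for which future lightlike translations have non-negative generators.
\item \emph{Twisted locality:} There is a unitary operator $Z$, commuting with the modular groups of all $\sH(\cO)$, such that $\cO_1\subset\cO_2'$ implies $\sH(\cO_1)\subset Z\sH(\cO_2)'$.
\end{enumerate}
The vacuum representation of a Haag--Kastler net with the Reeh--Schlieder property gives such a family with $Z=\mathbf 1$.

The conformal algebra $\so(2,d)$ is spanned by $\fp$, the dilation generator $D^c$ and the commuting special conformal generators $K^c(a)$. The latter depend linearly and Lorentz equivariantly on $a\in\R^{1,d-1}$, and $D^c$ commutes with the Lorentz algebra. Write $P^c(a)$ for the translation generators and $N^c_n$ for the boost in the spatial direction $n$, so that $[N^c_n,P^c(e_0)]=P^c(n)$. We use the normalization
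\begin{gather*}
[D^c,P^c(a)]=P^c(a),\qquad[D^c,K^c(a)]=-K^c(a),\\
[P^c(e_0),K^c(e_0)]=-2D^c,\qquad[P^c(n),K^c(e_0)]=-2N^c_n.
\end{gather*}
The conformal flow of $\cO(r)$ is generated by
\[h^c_{\cO(r)}=\frac r2P^c(e_0)-\frac1{2r}K^c(e_0),\]
and $h^c_{g\cO}=\Ad(g)h^c_\cO$ for $g\in\cP$. Let $G^c$ be the 1-connected Lie group with Lie algebra $\so(2,d)$. It acts locally on Minkowski space.

\begin{thm}\label{thm:conf}
Let $\sH$ satisfy {\rm(N1)--(N3)}. Suppose that all $\sH(\cO)$ are of Lie type for some unitary representation $(U,\cH)$ of a finite-dimensional Lie group $G$. Then there is a unitary representation $U^c$ of $G^c$ with the following properties.
\begin{enumerate}
\item $\Delta_{\sH(\cO)}^{-it/2\pi}=U^c(\exp th^c_\cO)$ for all $\cO$ and $t\in\R$.
\item For every $\cO$, we have $U^c(g)\sH(\cO)=\sH(g\cO)$ for all $g$ in an identity neighborhood.
\item $U^c$ and $U_0$ agree on the translations.
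\end{enumerate}
If $\sH(\cO)$ is the standard subspace of $(\cM(\cO),\Omega)$ for an isotone net of von Neumann algebras with a common cyclic and separating vector $\Omega$, then also $U^c(g)\cM(\cO)U^c(g)^{-1}=\cM(g\cO)$ in {\rm(b)}.
\end{thm}

The proof occupies the rest of this section. Let $h_\cO$ be the generator of $\sH(\cO)$. We may assume that $G$ is 1-connected and that the $h_\cO$ generate $\g$. We write $C:=C_U$. By Proposition \ref{prop:key},
\begin{equation}\label{eq:ineq}
h_{\cO_1}\le h_{\cO_2}\ \text{ if }\cO_1\subset\cO_2,\qquad h_{\cO_1}\le-h_{\cO_2}\ \text{ if }\cO_1\subset\cO_2'.
\end{equation}
The lemmas in Subsections \ref{sub:point} and \ref{sub:conf} are trivial for $\g=\{0\}$, so we assume $\g\neq\{0\}$ there.

\subsection{The action of the Poincar\'e group}

\begin{lem}\label{lem:ss}
The algebra $\g$ is semisimple, and the elements $\pm h_\cO$ lie in one adjoint orbit $\mathcal E$. Each $h\in\mathcal E$ is an Euler element for which $\g_{\pm1}(h)$ generate $\g$ and \eqref{eq:face} holds.
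\end{lem}
\begin{proof}
Any two double cones lie in a third one. By (N1), (N3) and Corollary \ref{cor:order}(b), all $\sH(\cO)$ and $Z\sH(\cO)'$ thus lie in one orbit $U(M_\tV)\tV$. Their generators $\pm h_\cO$ lie in $\Ad(M_\tV)h_\tV\subset h_\tV+\fm_\tV$. Hence $h_\cO\in\fm_\tV$ for all $\cO$, so that $\g=\fm_\tV$. Now apply Proposition \ref{prop:cones}(b) and Lemma \ref{lem:adm}(c).
\end{proof}

By (N2) and Lemma \ref{lem:graph}, each $U_0(g)$ implements an automorphism of $\g$ mapping $h_\cO$ to $h_{g\cO}$. The resulting homomorphism $\cP\to\Aut(\g)$ has a closed graph, so it is smooth. As all derivations of $\g$ are inner, its derivative is $\ad\circ\phi$ for a homomorphism $\phi:\fp\to\g$. We put
\[P(a):=\phi(P^c(a)),\quad P_0:=P(e_0),\quad N_n:=\phi(N^c_n),\quad L_a:=\ad P(a),\quad L_0:=\ad P_0.\]
Then $h_{\cO+a}=e^{L_a}h_\cO$.

\begin{lem}\label{lem:pos}
All $L_a$ are nilpotent. If $a$ is future lightlike, then $P(a)\in C$, and
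\[Q_a(t):=U(\exp(-tP(a)))U_0(ta)\]
is a one-parameter group with non-negative generator.
\end{lem}
\begin{proof}
For future lightlike $a$, there is a boost $N\in\phi(\fp)$ with $[N,P(a)]=P(a)$. So $L_a$ is nilpotent. Such vectors span $\R^{1,d-1}$ and the $L_a$ commute, which gives the first claim.

The operators $Q_a(t)$ commute with $U(G)$ and therefore form a one-parameter group. By (N2), the joint spectrum of $\widehat{P(a)}$ and the generator of $Q_a$ lies in $\{(p,q):p+q\geq0\}$. Conjugation with $U(\exp sN)$ shows that it is invariant under $(p,q)\mapsto(e^sp,q)$. Hence $p,q\geq0$ on the joint spectrum.
\end{proof}

\subsection{The parabolic subalgebra of a point}\label{sub:point}

For $D\in\mathcal E$, the subalgebra $\fq=\g_{\le0}(D)$ is parabolic. By Lemma \ref{lem:extreme},
\[C+\fq=(C\cap\g_1(D))\oplus\fq\]
is a closed cone, and the largest subspace it contains is $\fq$. We call $\fq$ \emph{centered} if
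\begin{equation}\label{eq:centered}
h_\cO\in C+\fq\ \text{ whenever }0\in\overline\cO,\qquad-h_\cO\in C+\fq\ \text{ whenever }0\in\overline{\cO'}.
\end{equation}
The Lorentz group permutes the centered subalgebras.

\begin{lem}\label{lem:exist}
There is a centered subalgebra.
\end{lem}
\begin{proof}
Fix $h\in\mathcal E$ and put $\fq_0:=\g_{\le0}(h)$. By the Iwasawa decomposition, $\g_{\le0}(h_{\cO(r)})=k_r\fq_0$ with $k_r$ in a maximal compact subgroup of $\Ad(G)$. Let $k$ be a cluster point of $k_r$ for $r\to0$.

If $0\in\cO$, then $h_\cO\geq h_{\cO(r)}\in k_r\fq_0$ for small $r$, so that $k_r^{-1}h_\cO\in C+\fq_0$. In the limit, we get $h_\cO\in C+k\fq_0$. If $0\in\cO'$, the same argument applies to $-h_\cO$ by \eqref{eq:ineq}. Since $a\mapsto h_{\cO+a}$ is continuous, $k\fq_0$ satisfies \eqref{eq:centered}.
\end{proof}

\begin{lem}\label{lem:triple}
Let $\fq$ be centered. Then there are $D\in\mathcal E$ and $K\in\g_{-1}(D)$ such that $\fq=\g_{\le0}(D)$, all $P(a)$ lie in $\g_1(D)$, and $[P_0,K]=-2D$.
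\end{lem}
\begin{proof}
We first show that a functional $\lambda\in\g^*$ which is non-negative on $C+\fq$ and vanishes on $P_0$ is zero. Consider the subalgebra $\g_\lambda:=\{b:\lambda([b,\g])=\{0\}\}$. It contains every $c\in C$ with $\lambda(c)=0$, because $t\mapsto\lambda(e^{t\ad b}c)$ has a minimum at $0$. For future lightlike $a$, we have
\begin{equation}\label{eq:dominated}
0\le P(a)\le2a_0P_0
\end{equation}
by Lemma \ref{lem:pos}. Hence all $P(a)$ lie in $\g_\lambda$, and $\lambda(h_{\cO+a})$ does not depend on $a$. By \eqref{eq:centered}, $\lambda(h_\cO)=0$ for every $\cO$. For spacelike separated $\cO_1,\cO_2$, it follows from \eqref{eq:ineq} that $h_{\cO_1}+h_{\cO_2}\in\g_\lambda$. Using three mutually spacelike double cones, we see that all $h_\cO$ lie in $\g_\lambda$. So $\lambda$ vanishes on $[\g,\g]=\g$.

This has the following consequence. Let $\fq=\g_{\le0}(D)$ with $D\in\mathcal E$, and let $D'$ be an $\ad$-diagonalizable element commuting with $D$. Let $\nu$ be the largest or the smallest eigenvalue of $\ad D'$ on $\g_1(D)$. Then
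\begin{equation}\label{eq:component}
\text{the component of $P_0$ in }\g_1(D)\cap\g_\nu(D')\text{ is non-zero.}
\end{equation}
Indeed, the dual cone of $C\cap\g_1(D)$ spans $\g_1(D)^*$. By Lemma \ref{lem:extreme}, it contains a non-zero functional supported on this joint eigenspace, and this functional cannot vanish on $P_0$.

By the Jacobson--Morozov theorem, the nilpotent element $P_0$ lies in the nilradical of a parabolic subalgebra $\fq'$. Any two parabolic subalgebras contain a common maximal $\ad$-diagonalizable subspace of $\g$ (cf.\ \cite[\S4]{BT65}). We can therefore choose commuting $D,D'$ as above with $\fq'=\g_{\geq0}(D')$, so that $P_0\in\g_{>0}(D')$. By \eqref{eq:component}, we have $\g_1(D)\subset\g_{>0}(D')$. Duality under the Killing form gives $\g_{-1}(D)\subset\g_{<0}(D')$.

Thus $P_0$ has no component in $\g_{-1}(D)$. By \eqref{eq:dominated} and Lemma \ref{lem:extreme}, neither has $P(a)$ for future lightlike $a$. Now \eqref{eq:face} shows that $P(a)\in\g_1(D)$ for these $a$, and hence for all $a$.

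The graded version of the Jacobson--Morozov theorem provides $K\in\g_{-1}(D)$ such that $D':=-\frac12[P_0,K]$ satisfies $[D',P_0]=P_0$ and $[D',K]=-K$. This $D'$ is $\ad$-diagonalizable and commutes with $D$. By \eqref{eq:component}, $\ad D'$ is the identity on $\g_1(D)$, and by duality it is minus the identity on $\g_{-1}(D)$. As these spaces generate $\g$, we obtain $D'=D$.
\end{proof}

The elements $P_0,D,K$ span a copy of $\fsl(2,\R)$. Its representation theory shows that
\begin{equation}\label{eq:sl2}
L_0^2\text{ is injective on }\g_{-1}(D),\qquad L_0^2K=2P_0,\qquad[\g_0(D)\cap\ker L_0,K]=\{0\}.
\end{equation}

\subsection{The conformal relations}\label{sub:conf}

\begin{lem}\label{lem:hr}
Let $\fq,D,K$ be as in Lemma {\rm\ref{lem:triple}}. Then
\[h_{\cO(r)}=\frac r2P_0-\frac1{2r}K\quad\text{for all }r>0.\]
For each spatial unit vector $n$, the element $b_n:=-\frac12[P(n),K]$ satisfies
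\[[b_n,P_0]=P(n),\qquad[b_n,P(n)]=P_0,\qquad[b_n,[b_n,K]]=K.\]
\end{lem}
\begin{proof}
The origin lies in the closure of $\cO(r)+rn$ and in the closure of its causal complement. So $h_{\cO(r)+rn}\in\fq$ by \eqref{eq:centered}. These double cones increase with $r$ and are spacelike to all $\cO(r')-r'n$. Since $C\cap\fq\subset\g_{-1}(D)$, it follows from \eqref{eq:ineq} that the $\g_0(D)$-component $\beta_n$ of $h_{\cO(r)+rn}$ is independent of $r$, and that $\beta_{-n}=-\beta_n$. Orbits of semisimple elements are closed, so
\[\beta_n=\lim_{t\to\infty}e^{t\ad D}h_{\cO(r)+rn}\in\mathcal E.\]

Fix $r$ and write $h_{\cO(r)}=u_1+u_0+u_{-1}$ with $u_j\in\g_j(D)$. The components of $e^{\pm rL_n}h_{\cO(r)}$ of degree $0$ and $1$ are
\[u_0\pm rL_nu_{-1}=\pm\beta_n\quad\text{and}\quad u_1\pm rL_nu_0+\tfrac{r^2}2L_n^2u_{-1}=0.\]
Hence
\begin{equation}\label{eq:u}
u_0=0,\qquad rL_nu_{-1}=\beta_n,\qquad u_1=\tfrac r2[\beta_n,P(n)].
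\end{equation}

Let $\ell_\pm:=\frac12(e_0\pm n)$ and $P_\pm:=P(\ell_\pm)\in C$. For small $s>0$, the point $s\ell_+$ lies in the closure of $\cO(r)+rn$. Thus $e^{-s\ad P_+}(\beta_n+u_{-1})\in C+\fq$. The $\g_1(D)$-component of this element is $s[\beta_n,P_+]+O(s^2)$, so that $[\beta_n,P_+]\in C$.

The elements $P_+$ and $[\beta_n,P_+]$ of $C$ have opposite components in $\g_{-1}(\beta_n)$. By Lemma \ref{lem:extreme}, these components vanish, and \eqref{eq:face} gives $P_+\in\g_1(\beta_n)$. Replacing $n$ by $-n$, we get $P_-\in\g_{-1}(\beta_n)$. As $P_0=P_++P_-$ and $P(n)=P_+-P_-$, this means that
\[[\beta_n,P_0]=P(n)\quad\text{and}\quad[\beta_n,P(n)]=P_0.\]
In particular, $u_1=\frac r2P_0$.

Let $c\in\g_{-1}(D)$ be the component of $u_{-1}$ in $\g_0(\beta_n)$. The components of $L_nu_{-1}=\beta_n/r$ in $\g_{\pm1}(\beta_n)$ are $\pm[P_\pm,c]$, so they vanish. Hence $L_0c=0$, and $c=0$ by \eqref{eq:sl2}. The commuting operators $\ad P_+$ and $\ad P_-$ annihilate $\g_1(\beta_n)$ and $\g_{-1}(\beta_n)$, respectively. Therefore $[P_+,[P_-,u_{-1}]]=0$, and
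\[L_0^2u_{-1}=L_n^2u_{-1}=\tfrac1r[P(n),\beta_n]=-\tfrac1rP_0.\]
By \eqref{eq:sl2}, we obtain $u_{-1}=-K/2r$. Now \eqref{eq:u} gives $\beta_n=b_n$, and $c=0$ gives $[b_n,[b_n,K]]=K$.
\end{proof}

\begin{prop}\label{prop:iota}
The map $\phi$ extends to a homomorphism $\iota:\so(2,d)\to\g$ with $\iota(h^c_\cO)=h_\cO$ for all $\cO$.
\end{prop}
\begin{proof}
Choose $\fq,D,K$ by Lemmas \ref{lem:exist} and \ref{lem:triple}. By Lemma \ref{lem:hr}, we have
\[K=P_0-2h_{\cO(1)}\quad\text{and}\quad D=[P_0,h_{\cO(1)}].\]
So $K$ is rotation invariant. Moreover, $\fq=\g_{\le0}(D)$ is the only centered subalgebra, and hence it is Lorentz invariant. As $\fq$ is its own normalizer, it contains the image $X$ of any element of the Lorentz algebra. From $[X,P_0]\in\g_1(D)$, we see that $L_0$ annihilates the $\g_{-1}(D)$-component of $X$. By \eqref{eq:sl2}, it follows that $[X,D]=0$.

Extend $b_n$ linearly in $n$. The expression $[b_n,P(m)]=\frac12L_mL_nK$ is symmetric and bilinear in the spatial vectors $n,m$, so Lemma \ref{lem:hr} shows that it equals $(n\cdot m)P_0$. Hence $N_n-b_n\in\g_0(D)$ commutes with all $P(a)$. For a Lorentz transformation $g$, the triple $(g.P_0,D,g.K)$ also satisfies \eqref{eq:sl2}, so $N_n-b_n$ commutes with $g.K$. Every double cone has the form $g\cO(r)+a$. Thus $N_n-b_n$ commutes with all $h_\cO$, and $N_n=b_n$.

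Since $K$ is rotation invariant, $[N_n,[N_m,K]]$ is symmetric in $n,m$. By Lemma \ref{lem:hr}, it equals $(n\cdot m)K$. It follows that
\[K(a):=a_0K+[N_{\vec a},K]\in\g_{-1}(D)\]
is Lorentz equivariant. Define $\iota(D^c):=D$ and $\iota(K^c(a)):=K(a)$. The only brackets that remain to be checked are $[P(a),K(a')]$. They have the required form for $a'=e_0$, because $[P_0,K]=-2D$ and $[P(n),K]=-2N_n$. By Lorentz equivariance and linearity, they have it for all $a'$.

Finally, $\iota(h^c_\cO)=h_\cO$ holds for $\cO=\cO(r)$ by Lemma \ref{lem:hr}, and in general by Poincar\'e covariance.
\end{proof}

\subsection{Covariance}

\begin{proof}[Proof of Theorem \ref{thm:conf}]
We integrate $\iota$ to a homomorphism $G^c\to G$ and let $U^c$ be its composition with $U$. Then (a) is Proposition \ref{prop:iota}.

(b) Let $\cO\subset\cO_1$ and $g=\exp(th^c_{\cO_1})$. Then $g\cO\subset\cO_1$ is a double cone with $h^c_{g\cO}=\Ad(g)h^c_\cO$. By (a), the standard subspaces $U^c(g)\sH(\cO)$ and $\sH(g\cO)$ lie in $\sH(\cO_1)$ and have the same modular operator $\Delta$. So both are equal to $\sH(\cO_1)\cap\dom\Delta^{1/2}$. For von Neumann algebras, $U^c(g)\cM(\cO)U^c(g)^{-1}$ and $\cM(g\cO)$ lie in $\cM(\cO_1)$ by the Tomita--Takesaki theorem, and they coincide by Lemma \ref{lem:vN}.

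For fixed $\cO$, the elements $h^c_{\cO_1}$ with $\overline\cO\subset\cO_1$ form an open subset of an adjoint orbit which spans $\so(2,d)$. So they contain a basis. We use canonical coordinates of the second kind for this basis and apply the preceding argument to each factor. This proves (b) and the statement on von Neumann algebras.

(c) Let $a$ be future lightlike. By (b) and (N2), the one-parameter group $Q_a$ of Lemma \ref{lem:pos} preserves $\sH(\cO)$. It therefore commutes with the antiunitary operator $J_{\sH(\cO)}$, and its generator has symmetric spectrum. This generator is non-negative, so it vanishes. The lightlike translations generate all translations.
\end{proof}

\begin{cor}
Let $\sH$ satisfy {\rm(N1)--(N3)}, and suppose that the energy-momentum spectrum of $U_0$ is not invariant under dilations. Then no unitary representation of a finite-dimensional Lie group contains the modular groups of all double cones. This applies to every theory with a mass gap and non-trivial translations.
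\end{cor}
\begin{proof}
Otherwise $U^c(\exp sD^c)$ would rescale the translations by Theorem \ref{thm:conf}(c).
\end{proof}

\section{Perspective}\label{sec:persp}

Finite dimensionality is essential in Theorem \ref{thm:main}. Every standard subspace with unbounded modular operator contains standard subspaces of finite codimension, and symmetric inner functions give many further inclusions (\cite{LW11,CL25}). It would be interesting to know for which infinite-dimensional Lie groups an analog of Proposition \ref{prop:hopf} holds.

For von Neumann algebras $\cN\subset\cM$, Theorem \ref{thm:main} determines the relative position of the modular data. We have not shown that the intermediate subspace $U(\exp x_+)\tV$ comes from an intermediate von Neumann algebra.

In Theorem \ref{thm:conf}, the representations $U^c$ and $U_0$ need not agree on the Lorentz group. One can tensor a conformal net of standard subspaces with an orthogonal representation of the Lorentz group without affecting (N1)--(N3) or the finite dimensionality. For nets on curved or higher rank causal manifolds, the argument of Lemmas \ref{lem:ss} and \ref{lem:exist} suggests looking for a natural map from space-time to a flag manifold of $\g$.

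\appendix

\section{Subalgebras with the same standard subspace}

We include a proof of the following known fact.

\begin{lem}\label{lem:vN}
Let $\cN_1,\cN_2\subset\cM$ be von Neumann algebras with a common cyclic and separating vector $\Omega$. If $\cN_1$ and $\cN_2$ have the same standard subspace, then $\cN_1=\cN_2$.
\end{lem}
\begin{proof}
Let $A\in\cN_1$. The Tomita operator of $\cN_2$ maps $A\Omega$ to $A^*\Omega$. Hence $\la X\Omega,A\Omega\ra=\la A^*\Omega,X^*\Omega\ra$ for $X\in\cN_2'$. Taking $X=Y^*B$ with $Y\in\cN_2'$ and $B\in\cM'$, we obtain
\[\la B\Omega,YA\Omega\ra=\la BA^*\Omega,Y\Omega\ra=\la B\Omega,AY\Omega\ra.\]
As $\cM'\Omega$ is dense, $YA\Omega=AY\Omega$ for all $Y\in\cN_2'$. For $Y,Y_1\in\cN_2'$, this gives $AYY_1\Omega=YY_1A\Omega=YAY_1\Omega$. So $A$ commutes with $\cN_2'$, and $\cN_1\subset\cN_2$. The converse inclusion follows by symmetry.
\end{proof}

\end{document}
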